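\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\QH{\mathrm{QH}}
\def\s{\sigma}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}

\title{Exchange Symmetries of Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the cyclic symmetry of three-point Gromov-Witten invariants by new
symmetries attached to the divisors of~$n$. They act on the invariants of
critical degree of every flag manifold in~$\C^n$, and on all invariants of a
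Grassmannian. For Grassmannians we prove that there are no further identities
of this form.
\end{abstract}

\section{Introduction}

Let $C_{u,v,w}$ be the generating polynomial of the three-point Gromov-Witten
invariants of the complete flag manifold $Fl_n$. Postnikov~\cite{P1} proved that
\begin{equation}
C_{u,v,w}=q^e\,C_{u,o^{-1}v,ow}\qquad\textrm{for all } u,
\label{eq:cyc}
\end{equation}
where $o=(1,2,\dots,n)$ is the long cycle and $q^e$ is a Laurent monomial
depending on $v$ and~$w$. The Grassmannian version is due to Agnihotri and
Woodward~\cite{AW}. The symmetry was extended to all $G/P$ by Belkale~\cite{B},
to equivariant quantum cohomology by Chaput, Manivel, and Perrin~\cite{CMP}, and
to equivariant quantum $K$-theory by Ikeda, Kouno, and Naito~\cite{IKN}. In all
these results it comes from multiplication by an invertible Schubert class.

We ask which other pairs can replace $(o^{-1}v,ow)$ in~(\ref{eq:cyc}). For each
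divisor of $n$ we define an operation on pairs, called an exchange. It preserves
the invariants of critical degree of any type~$A$ flag manifold, including
$Fl_n$ (Theorem~\ref{th:ex}). A converse holds on every such manifold
(Theorem~\ref{th:conv}). On a Grassmannian all degrees are critical, and we
obtain a complete classification: every identity of the form~(\ref{eq:cyc}) is a
chain of cyclic shifts and exchanges. We also determine the Grassmannians for
which cyclic shifts and commutativity suffice.

The closest earlier results concern symmetric functions. Rajan~\cite{Ra} proved
unique factorization for tensor products of irreducible representations of a
simple Lie algebra. Our classification shows exactly how the quantum analogue
for two factors fails in type~$A$. Exchanges resemble the coincidences among
ribbon and skew Schur functions found in~\cite{BTW,RSW}, and some of their
classical consequences are of that kind. The converse rests on the theory of
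matrices with equal principal minors~\cite{L,CGGR}. The passage from
Grassmannians to flags uses the filtration of Leung and Li~\cite{LL}.

\section{Gromov-Witten invariants}
\label{se:GW}

Let $Fl$ be the manifold of flags in $\C^n$ with subspaces of dimensions
$0<a_1<\dots<a_r<n$. These numbers cut $\{1,\dots,n\}$ into {\it blocks}. The
Schubert classes $\s_w$ are indexed by the permutations that increase on each
block. In the small quantum cohomology ring, with parameters
$q_{a_1},\dots,q_{a_r}$, we write
$$
\s_v*\s_w=\sum_u C_{u,v,w}\,\s_{u^\vee},\qquad
C_{u,v,w}=\sum_d \langle\s_u,\s_v,\s_w\rangle_d\;q^d,
$$
where $\s_{u^\vee}$ is Poincar\'e dual to $\s_u$.

Fix $k\in\{a_1,\dots,a_r\}$, and identify $\{0,\dots,n-1\}$ with $\Z/n\Z$. Put
$$
I_w=\{w(1)-1,\dots,w(k)-1\},\qquad \|I\|=\sum_{i\in I}i-\binom k2 .
$$
The {\it pattern} $\bar w\in S_k\times S_{n-k}$ records the relative order of the
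first $k$ entries of $w$ and that of the last $n-k$. The permutation $w$ is
determined by $I_w$ and $\bar w$, and these can be prescribed independently.

We call a degree $d$ {\it critical\/} for $(u,v,w)$ if
\begin{equation}
n\,d_k=\|I_u\|+\|I_v\|+\|I_w\|-k(n-k).
\label{eq:crit}
\end{equation}
The other components of $d$ are arbitrary. Let $C^k_{u,v,w}$ be the sum of the
terms of critical degree in $C_{u,v,w}$. We will see in Section~\ref{se:flags}
that no smaller $d_k$ occurs, and that for given $v,w$ the $C^k_{u,v,w}$ are not
all zero.

For the Grassmannian $Gr_{kn}$, equation~(\ref{eq:crit}) is the usual degree
condition, so $C^k=C$. There we index classes by $k$-subsets, and write
$N_{K,I,J}$ for the value of $C_{K,I,J}$ at $q=1$.

We use the following known facts. Put $q_{ab}=q_a\cdots q_{b-1}$.

\begin{enumerate}
\item[{\bf 1.}] (Positivity) \ The $C_{u,v,w}$ are symmetric in $u,v,w$ and have
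nonnegative coefficients. The product $\s_v*\s_w$ is never zero~\cite{FW}.

\item[{\bf 2.}] (Grassmannians~\cite{Ri}) \ At $q=(-1)^{k-1}$, the algebra
$\QH^*(Gr_{kn},\C)$ is the algebra of functions on $k$-element sets $X$ of
$n$-th roots of unity. Here $\s_I(X)=a_I(X)/a_{\{0,\dots,k-1\}}(X)$, where
$a_I(X)=\det(x^i)_{i\in I,\,x\in X}$.

\item[{\bf 3.}] (Complete flags~\cite{FGP,P2,P1}) \ For $a<b$, the operator
$T_{ab}$ sends $\s_w$ to $\s_{ws_{ab}}$ if the transposition $s_{ab}$ raises the
length by~$1$, to $q_{ab}\,\s_{ws_{ab}}$ if it lowers the length by $2(b-a)-1$,
and to $0$ otherwise. The class $\s_{s_i}$ acts as $\sum_{a\le i<b}T_{ab}$. The
class $e_p=\s_{s_{k-p+1}\cdots s_k}$ acts as
$\sum T_{a_1b_1}\cdots T_{a_pb_p}$, summed over distinct $a_1,\dots,a_p\le k$
and over $k<b_1\le\dots\le b_p$. Moreover,
$$
\s_o*\s_w=q_{w^{-1}(n),\,n}\,\s_{ow},\qquad
\s_{o^{-1}}*\s_w=q_{1,\,w^{-1}(1)}\,\s_{o^{-1}w}.
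$$

\item[{\bf 4.}] (Peterson's comparison formula~\cite{W}) \ Put
$\delta_a=d_a-d_{a-1}$, with $d_0=d_n=0$. Call a term $q^d\s_z$ of $\QH^*(Fl_n)$
{\it admissible\/} if, for all $a<b$ in the same block, $\delta_a-\delta_b$
equals $-1$ when $z(a)>z(b)$ and equals $0$ otherwise. The product $\s_v*\s_w$
for $Fl$ is obtained from the product for $Fl_n$ by keeping the admissible terms,
sorting $z$ within blocks, and setting the superfluous $q_i$ equal to~$1$.
\end{enumerate}

\section{Exchange symmetry}
\label{se:main}

Let $n=ml$. Write a $k$-subset $I$ as an array with $m$ rows and $l$ columns,
numbered from~$0$. The entry in row $t$ and column $s$ is $1$ if $tl+s\in I$, and
$0$ otherwise. A column is {\it mixed\/} if it contains both digits.

Suppose that the arrays of $I$ and $J$ have exactly two mixed columns in total.
The {\it exchange\/} interchanges these two columns. If they lie in the same
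array, it also turns each of them upside down and interchanges the digits $0$
and $1$ in them. Examples are drawn in Section~\ref{se:ex}.

Since $|I|=|J|$, two mixed columns in different arrays contain equally many
ones, and two in the same array contain $m$ ones together. It follows that an
exchange preserves $|I|$, $|J|$, and $\|I\|+\|J\|$. For $l=1$ it is the
{\it swap\/} $(I,J)\mapsto(J,I)$.

A {\it shift\/} is a map $(I,J)\mapsto(I+g,J-g)$ with $g\in\Z/n\Z$. This is the
effect of~(\ref{eq:cyc}) on $(I_v,I_w)$. Two pairs are {\it equivalent\/} if they
are joined by a chain of shifts and exchanges.

\begin{theorem}
\label{th:ex}
Let $Fl$ be any flag manifold as above. Suppose that $\bar v'=\bar v$,
$\bar w'=\bar w$, and that $(I_{v'},I_{w'})$ is obtained from $(I_v,I_w)$ by an
exchange. Then
$$
C^k_{u,v,w}=C^k_{u,v',w'}\qquad\textrm{for all }u.
$$
\end{theorem}

\begin{theorem}
\label{th:conv}
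Let $v,w,v',w'$ index any Schubert classes of $Fl$. Suppose that, at $q=1$, we
have $C^k_{u,v,w}=c\,C^k_{u,v',w'}$ for all $u$, with $c$ independent of~$u$.
Then $(I_v,I_w)$ and $(I_{v'},I_{w'})$ are equivalent.
\end{theorem}

Identity~(\ref{eq:cyc}) preserves critical parts, because they form the lowest
part of the product in the sense of Section~\ref{se:flags}. The two theorems
therefore give the following statement for complete flags.

\begin{corollary}
Let $v,w\in S_n$, and let $I',J'$ be $k$-subsets. The pair $(I',J')$ is
equivalent to $(I_v,I_w)$ if and only if there are $v',w'\in S_n$ and a Laurent
monomial $q^e$ such that $I_{v'}=I'$, $I_{w'}=J'$, and
$C^k_{u,v,w}=q^e\,C^k_{u,v',w'}$ for all $u\in S_n$.
\end{corollary}

On a Grassmannian each $C_{K,I,J}$ is a monomial, and shifts are symmetries
by~\cite{AW}. Hence we obtain a full classification.

\begin{corollary}
\label{cor:gr}
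In $\QH^*(Gr_{kn})$, an identity $\s_I*\s_J=\phi(q)\,\s_{I'}*\s_{J'}$ holds for
some rational function $\phi$ if and only if $(I,J)$ and $(I',J')$ are
equivalent. In this case $\phi=q^e$, where $ne=\|I\|+\|J\|-\|I'\|-\|J'\|$.
\end{corollary}

\begin{corollary}
\label{cor:when}
There is an identity in Corollary~\ref{cor:gr} that is not a composition of shifts
and swaps if and only if $n$ has a divisor $m\ge4$ such that
$$
m\le k\le n-m\qquad\textrm{and}\qquad k\not\equiv\pm1\pmod m .
$$
\end{corollary}

Thus for prime $n$ the product of two Schubert classes of $Gr_{kn}$ determines
its factors up to order and shift. The first exception is $Gr_{4,8}$.

\begin{remark}
{\rm (Three arrays) \ Theorem~\ref{th:ex} applies to any two of $u,v,w$. If each
of the arrays of $I_u,I_v,I_w$ has one mixed column, then all six permutations of
these columns preserve the critical invariants.}
\end{remark}

\begin{remark}
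{\rm (Limits) \ On $Fl_n$ the restriction to critical degrees cannot be dropped.
The ring $\QH^*(Fl_n)$ is a domain (see~\cite{LS}), so an exchange that changes
only one factor changes the full product. There are other identities on $Fl_n$
that hold in all degrees; they follow from Denton's splitting of $k$-Schur
functions~\cite{D} and from~\cite{LS}. Outside Grassmannians,
Theorem~\ref{th:conv} constrains the subsets but not the patterns. We do not
obtain a classification of all identities for a general partial flag manifold.}
\end{remark}

\section{Hankel minors}
\label{se:hankel}

Let $G$ be a cyclic group of order $n$, and let $E$ be its group of characters,
written $g\mapsto x^g$. For $G=\Z/n\Z$ this is the group of $n$-th roots of unity.
Take variables $y_x$, $x\in E$, and put $p_g=\sum_x y_x\,x^g$. The $p_g$, $g\in G$,
are also independent variables. For $k$-subsets $I,J\subset G$, the Cauchy-Binet
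formula gives
\begin{equation}
D(I,J):=\det(p_{i+j})_{i\in I,\,j\in J}=\sum_{|X|=k}a_I(X)\,a_J(X)\prod_{x\in X}y_x .
\label{eq:CB}
\end{equation}
This polynomial is defined up to sign, and it is unchanged by shifts and swaps.
It is nonzero: if $X_0$ consists of $k$ consecutive powers of a generator of $E$,
then every $a_I(X_0)$ is a nonzero Vandermonde determinant. We write $\doteq$ for
equality up to a nonzero constant factor.

By~(\ref{eq:CB}) and fact~{\bf 2}, the polynomial $D(I,J)$ records the product
$\s_I*\s_J$ at $q=(-1)^{k-1}$. The coefficients of this product are
$(-1)^{(k-1)d}N_{K,I,J}$, with $d$ given by~(\ref{eq:crit}). For two pairs, the
difference of the degrees $d$ does not depend on $K$. So $D(I,J)\doteq D(I',J')$
if and only if the vectors $(N_{K,I,J})_K$ and $(N_{K,I',J'})_K$ are
proportional. If $D(I,J)=\pm D(I',J')$, then these vectors are equal, by
nonnegativity.

Let $H\subset G$ be a subgroup of order $m$. Its cosets play the role of
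columns. Let $I^-\subset G/H$ be the set of cosets contained in $I$, and $I^+$ the
set of cosets that meet $I$. The cosets in $I^+\setminus I^-$ are the mixed ones.
We call $I$ {\it periodic\/} if it has none. If $I$ and $J$ have two mixed cosets
in total, then up to a swap we have
\begin{align}
I&=I_0\cup(i+A), & J&=J_0\cup(j+B), \tag{I}\\
\textrm{or}\qquad I&=I_0, & J&=J_0\cup(i+A)\cup(j+B^\dagger). \tag{II}
\end{align}
Here $I_0,J_0$ are periodic, $A,B$ are proper nonempty subsets of $H$ of equal
size, and $B^\dagger=-(H\setminus B)$. We call $(I_0,J_0,i,j)$ the {\it frame\/} and
$(A,B)$ the {\it core}. The {\it flip\/} replaces the core by $(B,A)$.

A shift of the core gives a shift of $(I,J)$. Other choices of $i,j$ in their
cosets change the result of the flip by a shift. So flips and exchanges agree up
to shifts, and we may define equivalence in any cyclic group by shifts, swaps,
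and flips. Equivalence is compatible with taking complements, and with taking
preimages from a quotient group.

A flip of the core with respect to a subgroup $H'\subset H$ is a flip of $(I,J)$
with respect to $H'$. This is clear in case~(I). In case~(II), note that
$\dagger$ turns a mixed piece $b+B'$ of $B$, with $B'\subset H'$, into the mixed
piece $-b+B'^\dagger$ of $B^\dagger$, where the last $\dagger$ is the involution
for $H'$. Consequently,
\begin{equation}
\textit{pairs with the same frame and equivalent cores are equivalent.}
\label{eq:lift}
\end{equation}

For a character $\chi$ of $H$, put $p^\chi_g=\sum_{x|_H=\chi}y_x\,x^g$. The block
of the matrix $(p_{g+g'})$ in rows $g+H$ and columns $g'+H$ is
\begin{equation}
F\,\mathrm{diag}\,(p^\chi_{g+g'})_\chi\,F^T,\qquad F=(\chi(h))_{h,\chi}.
\label{eq:block}
\end{equation}
If $I$ and $J$ are periodic, we get
\begin{equation}
D(I,J)\doteq\prod_\chi\det(p^\chi_{g+g'}),
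\label{eq:per}
\end{equation}
where $g$ and $g'$ run over representatives of $I/H$ and $J/H$. This is a form of
the fixed-point factorization of Gannon and Walton~\cite{GW}. The factors involve
disjoint sets of variables. The factor for $\chi=1$ is the minor
$D_{G/H}(I/H,J/H)$ of the quotient group.

\begin{lemma}
\label{le:core}
For each frame there are a nonzero polynomial $\Delta$ and rational functions
$z_\chi$ such that, for every core,
$$
D(I,J)=\pm\,\Delta\cdot D_H(A,B)\big|_{y_\chi=z_\chi}.
$$
Either the $z_\chi$ are algebraically independent, or $D(I,J)\doteq\Delta$. In
both cases $\Delta$ is the minor of a periodic pair.
\end{lemma}

\proof
In case~(I), let $\Delta=D(I_0,J_0)$. Consider the Schur complement of this block
in the submatrix with rows $I_0\cup(i+H)$ and columns $J_0\cup(j+H)$.
By~(\ref{eq:block}), its $(h,h')$ entry is $\sum_\chi z_\chi\,\chi(h+h')$, where
$z_\chi$ is a ratio of two minors of $(p^\chi_{g+g'})$. The quotient
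$D(I,J)/\Delta$ is, up to sign, its minor in rows $A$ and columns $B$.

In case~(II), let $\Delta=D(I_0,J_0\cup(j+H))$. Use the columns of this square
submatrix as a basis. By~(\ref{eq:block}), the coordinate of column $i+h'$ on
column $j+h$ is $\sum_\chi z_\chi\,\chi(h'-h)$, where $mz_\chi$ is a ratio of two
minors of $(p^\chi_{g+g'})$. We pass to $J$ by replacing the columns
$j+(H\setminus B^\dagger)=j-B$ with the columns $i+A$. This multiplies $\Delta$,
up to sign, by the minor of coordinates with $h\in-B$ and $h'\in A$.

The $z_\chi$ depend on disjoint sets of variables. Translations of the group $E$
permute them transitively, up to nonzero constant factors. So they are either
algebraically independent or all constant.
\endproof

Since $D_H(A,B)=\pm D_H(B,A)$, the lemma gives the following.

\begin{proposition}
\label{prop:flip}
An exchange preserves $D(I,J)$ up to sign. Hence it preserves all $N_{K,I,J}$.
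\end{proposition}

\proofof{Corollary~\ref{cor:when} from Corollary~\ref{cor:gr}}
If $|A|$ is $1$ or $m-1$, then $B$ is a translate of $A$ and the flip is a shift.
This covers $m\le3$, and also case~(I) with $k\equiv\pm1\pmod m$. In case~(I) with
$k<m$ or $k>n-m$, one of the pairs $(I,J)$, $(I^c,J^c)$ lies in two single
cosets, and the flip is a swap followed by a shift. In case~(II), $m$ divides $k$,
so $m\le k\le n-m$. Thus a nontrivial exchange requires a divisor as stated.

Conversely, let $m$ be such a divisor. Suppose first that $m\nmid k$. Choose
$A,B\subset H$ of size $k\bmod m$ that are not translates of each other, which is
possible as this size lies between $2$ and $m-2$. Since $m<k<n-m$, there is a
frame of type~(I) with $i=j=0$ and $I_0\ne J_0$. A translation between
$I_0\cup B$ and $I$ or $J$ must preserve the mixed coset $H$. Hence $I_0\cup B$ is
a translate of neither.

If $m\mid k$, choose two-element sets $A,B$ that are not translates. Take a frame
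of type~(II) in which $I/H$ is an interval, so that the stabilizer of $I$ is $H$.
The flip fixes $I$, and it does not move $J$ by an element of $H$. So it is not a
shift. It is not a shifted swap either, since $J$ is not periodic.
\endproof

\section{Cuts}
\label{se:cuts}

In this section we prove the converse of Proposition~\ref{prop:flip}.

\begin{proposition}
\label{prop:conv}
If $D(I,J)\doteq D(I',J')$, then $(I,J)$ and $(I',J')$ are equivalent.
\end{proposition}

\begin{lemma}
\label{le:sum}
If $D(I,J)\doteq D(I',J')$, then $I+J=I'+J'$ and
$D(I^c,J^c)\doteq D(I'^c,J'^c)$.
\end{lemma}

\proof
A variable $p_g$ with $g\in I+J$ occurs at most once in each row and column of
the submatrix. Its top coefficient in $D(I,J)$ is therefore a smaller minor, which
is nonzero. So $I+J$ indexes the variables that occur in $D(I,J)$.

The inverse of $(p_{g+g'})$ is again a matrix whose entries depend only on
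$g+g'$, and inversion is a birational change of the variables. The second claim
follows from Jacobi's formula for the minors of an inverse matrix.
\endproof

Let $M$ be a complex square matrix indexed by $E$. For $S\subset E$, put
$$
\rho(S)=\mathrm{rank}\,M[S,S^c].
$$
This function is submodular. The matrix is {\it irreducible\/} if $\rho(S)\ge1$
for all proper nonempty $S$, that is, if its directed graph is strongly connected.

The principal minors of $M$ determine the strong components of this graph.
Indeed, let $f=\det(M+\mathrm{diag}(y_x))$. For $x\ne x'$, the expression
$\partial_xf\,\partial_{x'}f-f\,\partial_x\partial_{x'}f$ is the product of the
$(x,x')$ and $(x',x)$ cofactors. These cofactors are sums over directed paths,
and a shortest path contributes a monomial that cannot cancel. So the expression
is nonzero exactly when there are paths in both directions.

A {\it cut\/} of an irreducible matrix is a set $T$ with $2\le|T|\le n-2$ and
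$\rho(T)=\rho(T^c)=1$. The {\it cut-transposition\/} along $T$ is the operation
$$
\begin{pmatrix}M_1&\alpha\beta^T\\ \gamma\delta^T&M_2\end{pmatrix}
\longmapsto
\begin{pmatrix}M_1&\alpha\gamma^T\\ \beta\delta^T&M_2^T\end{pmatrix},
$$
where $M_1=M[T,T]$ and $\alpha,\beta,\gamma,\delta$ are column vectors. It
preserves principal minors. We use the following theorem of Chatterjee, Ghosh,
Gurjar, and Raj. The case without cuts is due to Loewy~\cite{L}.

\begin{theorem}
\label{th:cggr}
{\rm\cite{CGGR}} \ Let $M$ and $M'$ be irreducible matrices with equal
corresponding principal minors. Then a sequence of cut-transpositions turns $M$
into a matrix conjugate to $M'$ or to $M'^T$ by a diagonal matrix.
\end{theorem}

Let $V_I\subset\C^E$ be the span of the functions $x\mapsto x^i$, $i\in I$. With
$X_0$ as in Section~\ref{se:hankel}, the spaces $V_I$ and $V_J$ are the row spaces
of matrices $[\,1\,|\,P\,]$ and $[\,1\,|\,Q\,]$ whose identity blocks lie in the
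columns $X_0$. Put
$$
M(I,J)=\begin{pmatrix}0&P\\ Q^T&0\end{pmatrix}.
$$
A swap transposes this matrix. Its principal minor on the symmetric difference of
$X$ and $X_0$ vanishes unless $|X|=k$, and then it equals
$$
(-1)^{|X_0\setminus X|}\,\frac{a_I(X)\,a_J(X)}{a_I(X_0)\,a_J(X_0)} .
$$
So $D(I,J)\doteq D(I',J')$ means that $M(I,J)$ and $M(I',J')$ have the same
principal minors.

For $S\subset E$, let $V|_S$ be the restriction of $V$ to $S$, and let $V^S$ be
the space of functions in $V$ supported on $S$. The {\it local data\/} of a matrix
$M$ on $S$ are the submatrix $M[S,S]$, the column space of $M[S,S^c]$, and the row
space of $M[S^c,S]$.

Put $S_0=S\cap X_0$ and $S_1=S\setminus X_0$. The space $V_I|_S$ is spanned by
the rows of $[\,1\,|\,P[S_0,S_1]\,]$ and of $[\,0\,|\,P[X_0\setminus S,S_1]\,]$.
The space $V_I^S$ consists of the combinations $c\,[\,1\,|\,P[S_0,S_1]\,]$ such
that $c$ annihilates the remaining columns of $P$ in the rows $S_0$. The same
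holds for $J$ and $Q$. Thus the local data of $M(I,J)$ on $S$ determine
$V_I|_S$, $V_I^S$, $V_J|_S$, $V_J^S$, and
\begin{equation}
\rho(S)=\dim V_J|_S-\dim V_I^S,\qquad \rho(S^c)=\dim V_I|_S-\dim V_J^S .
\label{eq:rho}
\end{equation}
In particular, $\rho$ is invariant under translations of $E$.

Suppose that $S$ is a subgroup of $E$, with annihilator $H\subset G$. The
characters of $S$ are the elements of $G/H$. The spaces $V_I|_S$ and $V_I^S$ are
spanned by the characters in $I^+$ and in $I^-$, respectively. Hence
\begin{equation}
\rho(S)=|J^+|-|I^-|,\qquad \rho(S^c)=|I^+|-|J^-| .
\label{eq:rhoH}
\end{equation}
The sum of these two numbers is the total number of mixed cosets.

\begin{lemma}
\label{le:frame}
Let $2\le k\le n-2$, let $M(I,J)$ be irreducible, and let
$D(I,J)\doteq D(I',J')$. After shifts and swaps, the two pairs are either equal
or have the same frame with respect to a subgroup $H$ with $0\ne H\ne G$.
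\end{lemma}

\proof
The matrix $M(I',J')$ is also irreducible. By~(\ref{eq:rhoH}), neither pair is
periodic with respect to a nonzero subgroup. We consider two cases.

\smallskip
A. {\it One of the matrices, say $M=M(I,J)$, has no two-element cut.}
Let $S$ be a cut of $M$ of minimal size, translated so that $1\in S$. If there are
no cuts, let $S=E$. Then $|S|\ge3$, and no proper subset of $S$ is a cut.

For any irreducible matrix in which $S$ has these properties, every cut $T$
contains $S$ or is disjoint from it. Suppose not. Replacing $T$ by $T^c$ if
necessary, we may assume $2\le|S\cap T|<|S|$. If $S\cup T=E$, then $T^c$ is a cut
properly contained in $S$. Otherwise submodularity gives
$\rho(S\cap T)+\rho(S\cup T)\le2$, so $\rho(S\cap T)=1$ by irreducibility. The same
holds for the complements, so $S\cap T$ is a cut. Both alternatives are impossible.

Applying this to the translates of $S$, we see that $S$ is a subgroup of $E$.
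(This is the usual argument with atoms of vertex-transitive graphs.) Let $H$ be
its annihilator.

A cut-transposition along $T$ preserves the local data on every subset of $T$,
and transposes the local data on every subset of $T^c$. By induction, $S$ keeps
the above properties throughout the sequence in Theorem~\ref{th:cggr}, and its
local data are preserved or transposed at each step. So, after swapping $I'$ and
$J'$ if necessary, $M(I',J')$ has the same local data on $S$ as a matrix
$\theta^{-1}M\theta$ with $\theta$ diagonal. This conjugation multiplies $V_I$ by
the function $\theta$ and $V_J$ by $\theta^{-1}$. Therefore
$$
V_{I'}|_S=\theta\,V_I|_S,\quad V_{I'}^S=\theta\,V_I^S,\quad
V_J|_S=\theta\,V_{J'}|_S,\quad V_J^S=\theta\,V_{J'}^S .
$$
Choose a character $g\in G/H$ that occurs in the Fourier expansion of $\theta|_S$.
Then $I^\pm+g\subset I'^\pm$ and $J'^\pm+g\subset J^\pm$. These inclusions are
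equalities by dimension. After a shift, the two pairs have the same sets $I^\pm$
and $J^\pm$.

If $S=E$, then $H=0$ and the pairs are equal. Otherwise $0\ne H\ne G$, and there
are two mixed cosets by~(\ref{eq:rhoH}). So the frames agree.

\smallskip
B. {\it Both matrices have a two-element cut.}
Let $S=\{1,\zeta\}$ be a cut of $M(I,J)$, and let $H=\{g:\zeta^g=1\}\ne G$. The
dimension of $V_I|_S$ is $1$ if $I$ lies in a coset of $H$, and $2$ otherwise. The
dimension of $V_I^S$ is $1$ if $I^c$ lies in a coset of $H$, and $0$ otherwise.
By~(\ref{eq:rho}), one of $J,I^c$ lies in a coset, and so does one of $I,J^c$.
Thus $H\ne0$, and one of the following holds:
\begin{enumerate}
\item[(a)] each of $I,J$ lies in a coset of $H$;
\item[(b)] each of $I^c,J^c$ lies in a coset of $H$;
\item[(c)] $H$ has index $2$, and $I$ or $J$ is a coset of $H$.
\end{enumerate}
In case~(a), the set $I'+J'=I+J$ lies in a coset by Lemma~\ref{le:sum}. After a
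shift, $I'$ and $J'$ lie in the same cosets as $I$ and $J$. The pairs are not
periodic, so they have the same frame of type~(I). Case~(b) follows by taking
complements.

The same alternatives hold for $(I',J')$, so we may assume that both pairs
satisfy~(c). After shifts and swaps, $I=I'$ is the subgroup $H$ of index~$2$.
Since $J$ and $J'$ have size $|H|$ and are not periodic, both cosets are mixed for
each of them. The pairs have the same frame of type~(II).
\endproof

\proofof{Proposition~\ref{prop:conv}}
We use induction on $n$. For $k\le1$ the claim is clear, as $D(\{i\},\{j\})=p_{i+j}$.
For $k\ge n-1$ we take complements. So let $2\le k\le n-2$.

Suppose that $M(I,J)$ is reducible. The minimal nonempty sets with $\rho=0$ are
strong components, and translations permute them. So they cover $E$, and the
component containing $1$ is a proper subgroup $S$ with $\rho(S)=0$. Let $H\ne0$
be its annihilator. We have $|I^-|\le k/|H|\le|J^+|$, so~(\ref{eq:rhoH}) shows
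that $I$ and $J$ are periodic. The matrix $M(I',J')$ has the same strong
components, so $I'$ and $J'$ are periodic too. Now~(\ref{eq:per}) gives
$$
D_{G/H}(I/H,J/H)\doteq D_{G/H}(I'/H,J'/H).
$$
The quotient pairs are equivalent by induction, and so are their preimages.

Suppose that $M(I,J)$ is irreducible. By Lemma~\ref{le:frame}, we may assume that
the pairs have the same frame for some $0\ne H\ne G$. Let $(A,B)$ and $(A',B')$ be
their cores. The matrix of a periodic pair is reducible, so $D(I,J)$ is not
proportional to $\Delta$ in Lemma~\ref{le:core}. Hence the $z_\chi$ are
algebraically independent, and $D_H(A,B)\doteq D_H(A',B')$. The cores are
equivalent by induction, and the pairs are equivalent by~(\ref{eq:lift}).
\endproof

\section{Critical degrees}
\label{se:flags}

It remains to pass from Grassmannians to flag manifolds. We start with $Fl_n$.
Give $q^d\s_w$ the {\it weight\/} $\|I_w\|+nd_k$. Put
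$$
\N=\QH^*(Fl_k)\otimes\QH^*(Fl_{n-k})\otimes\Z[q_k],\qquad
\psi=q_k\,(\s_o\otimes\s_{o^{-1}})\in\N .
$$
The first two factors have the parameters $q_1,\dots,q_{k-1}$ and
$q_{k+1},\dots,q_{n-1}$, and $o$ denotes the long cycle of the appropriate size.
Let
$$
\M=\QH^*(Gr_{kn})\otimes_{\Z[q]}\N,\qquad\textrm{where } q\mapsto\psi .
$$
We identify $\M$ with $\QH^*(Fl_n)$ additively by
$\s_{I_w}\otimes q^d\s_{\bar w}\leftrightarrow q^d\s_w$, and denote the product of
$\M$ by $\circ$. This product is homogeneous for both weight and cohomological
degree.

The next statement is a form of the filtration theorem of Leung and Li~\cite{LL}.
We include a proof of the version that we need.

\begin{proposition}
\label{prop:LL}
In $\QH^*(Fl_n)$ we have $\s_v*\s_w=\s_v\circ\s_w+{}$terms of higher weight.
\end{proposition}

\proof
Call a basis element $\alpha$ {\it good\/} if $\alpha*\beta$ equals
$\alpha\circ\beta$ plus terms of higher weight for every basis element $\beta$.
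The $q_i$ are good.

If $a$ and $b$ are on the same side of $k$, then $T_{ab}$ fixes $I_w$ and acts on
the pattern as the corresponding operator for $Fl_k$ or $Fl_{n-k}$.

Let $a\le k<b$. If $T_{ab}\s_w\ne0$, its weight exceeds that of $\s_w$ by the
least positive residue of $w(b)-w(a)$ modulo $n$. When this residue is $1$, the
term is always nonzero, and one element of $I_w$ moves up by one step in
$\Z/n\Z$. The pattern is unchanged unless $w(a)=n$ and $w(b)=1$. In that case the
two parts of the pattern are multiplied by $o$ and $o^{-1}$, and the factor
$q_{ab}=q_{ak}\,q_k\,q_{k+1,b}$ appears. By fact~{\bf 3}, this is multiplication
by $\psi$.

It follows that $\s_{s_i}$ is good for $i\ne k$. Next consider $e_p$. Its terms of
lowest weight move $p$ distinct elements of $I_w$ up by one step each. The set $Z$
of moved elements must be a union of final segments of the cyclic runs of $I_w$.
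Each such $Z$ arises exactly once. Indeed, the moves within a run take place in a
forced order, and all use the index $b$ of the vacant value that follows the run.
The condition $b_1\le\dots\le b_p$ then fixes the order of the runs. The resulting
sum over $Z$, with a factor $\psi$ when $n-1\in Z$, is the quantum Pieri rule for
$Gr_{kn}$ with $q=\psi$. (That rule is the expansion of $e_p(X)\,a_I(X)$ in
fact~{\bf 2}.) So $e_p$ is good.

The elements $q_i$, $\s_{s_i}$ ($i\ne k$), and $e_p$ generate $\M$. Write $\s_v$ in
$\M$ as a polynomial in them that is homogeneous in weight and degree. Let $f$ be
the same polynomial evaluated with the product $*$. Then $f*\beta$ equals
$\s_v\circ\beta$ plus terms of higher weight. Taking $\beta=1$, we see that
$f-\s_v$ is a combination of basis elements of the same degree as $\s_v$ and of
higher weight. By descending induction on the weight in a fixed degree, these
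are good. Hence $\s_v$ is good.
\endproof

\proofof{Theorems~\ref{th:ex} and~\ref{th:conv}}
Admissibility of $q^d\s_z$ depends only on $q^d\s_{\bar z}\in\N$. Multiplication by
$\psi$ sends basis elements of $\N$ to basis elements, and it does not affect
admissibility. Indeed, in the notation of the last proof, it raises $\delta_a$ by
$1$ while the value at $a$ changes from the largest to the smallest, and it does
the opposite at $b$. These changes cancel in the condition of fact~{\bf 4}.

Let $\nu$ be the admissible part of $\s_{\bar v}*\s_{\bar w}\in\N$. It has
nonnegative coefficients. It is nonzero by facts~{\bf 4} and~{\bf 1}, applied to
the flag manifolds in $\C^k$ and $\C^{n-k}$ defined by the blocks.

By Proposition~\ref{prop:LL} and fact~{\bf 4}, the part of lowest weight of
$\s_v*\s_w$ for $Fl$ is obtained from
\begin{equation}
\sum_K N_{K,I_v,I_w}\;\s_{K^\vee}\otimes\psi^{\,d(K)}\nu
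\label{eq:low}
\end{equation}
by sorting the blocks and setting the superfluous $q_i$ equal to $1$. Here
$nd(K)=\|K\|+\|I_v\|+\|I_w\|-k(n-k)$. This part is nonzero and has weight
$\|I_v\|+\|I_w\|$. The term $q^d\s_{u^\vee}$ has this weight exactly when $d$ is
critical. So the coefficients of this part are the polynomials $C^k_{u,v,w}$,
which justifies the assertions made after~(\ref{eq:crit}).

In Theorem~\ref{th:ex}, the exchange preserves $\nu$ and $d(K)$. It preserves
$N_{K,I_v,I_w}$ by Proposition~\ref{prop:flip}. Thus it preserves~(\ref{eq:low}).

For Theorem~\ref{th:conv}, let $\gamma>0$ be the sum of the coefficients of $\nu$.
At $q=1$, formula~(\ref{eq:low}) gives
$$
\sum_{u\,:\,I_u=K}C^k_{u,v,w}=\gamma\,N_{K,I_v,I_w}.
$$
So the hypothesis makes the vectors $(N_{K,I_v,I_w})_K$ and
$(N_{K,I_{v'},I_{w'}})_K$ proportional. Hence $D(I_v,I_w)\doteq D(I_{v'},I_{w'})$,
and Proposition~\ref{prop:conv} applies.
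\endproof

\section{Two exchanges}
\label{se:ex}

\begin{figure}[ht]
$$
\begin{pmatrix}\mathbf1&1&0\\ \mathbf1&1&0\\ \mathbf0&1&0\\ \mathbf0&1&0\end{pmatrix}
\begin{pmatrix}1&\mathbf1&0\\ 1&\mathbf0&0\\ 1&\mathbf1&0\\ 1&\mathbf0&0\end{pmatrix}
\ \longleftrightarrow\
\begin{pmatrix}\mathbf1&1&0\\ \mathbf0&1&0\\ \mathbf1&1&0\\ \mathbf0&1&0\end{pmatrix}
\begin{pmatrix}1&\mathbf1&0\\ 1&\mathbf1&0\\ 1&\mathbf0&0\\ 1&\mathbf0&0\end{pmatrix}
$$
$$
\begin{pmatrix}1&0\\ 1&0\\ 1&0\\ 1&0\end{pmatrix}
\begin{pmatrix}\mathbf1&\mathbf1\\ \mathbf1&\mathbf0\\ \mathbf0&\mathbf1\\ \mathbf0&\mathbf0\end{pmatrix}
\ \longleftrightarrow\
\begin{pmatrix}1&0\\ 1&0\\ 1&0\\ 1&0\end{pmatrix}
\begin{pmatrix}\mathbf1&\mathbf1\\ \mathbf0&\mathbf1\\ \mathbf1&\mathbf0\\ \mathbf0&\mathbf0\end{pmatrix}
$$
\caption{Exchanges for $n=12$ and $n=8$. Mixed columns are in bold.}
\end{figure}

With Schubert classes indexed by partitions, the exchanges in Figure~1 give
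\begin{align*}
\s_{5311}*\s_{4331}&=\s_{5332}*\s_{4211} &&\textrm{in }\QH^*(Gr_{6,12}),\\
\s_{321}*\s_{2}&=\s_{321}*\s_{11} &&\textrm{in }\QH^*(Gr_{4,8}).
\end{align*}
Neither is a composition of shifts and swaps. The second is related to the
transposition symmetry of skew staircases in~\cite{RSW}.

The first exchange also acts on $Fl_{12}$. Take any $v,w\in S_{12}$ whose first
six values form the sets $\{1,2,4,5,8,11\}$ and $\{1,2,4,7,8,10\}$. Replace these
sets by $\{1,2,5,7,8,11\}$ and $\{1,2,4,5,7,10\}$, keeping the patterns. Then
$\langle\s_u,\s_v,\s_w\rangle_d$ is unchanged for every $u\in S_{12}$ and every
degree $d$ with $\|I_u\|=15+12\,d_6$.

\end{document}
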